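\documentclass[12pt, a4paper]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\title{One-relator products of Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove the Freiheitssatz and the identity theorem for one-relator quotients of free products of arbitrary Lie algebras over a field. We solve the word problem in these quotients when linear dependence is decidable in the factors. As an application, we determine the torsion of one-relator Lie rings and solve their word problem.
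\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Freiheitssatz says that a single defining relation has no effect on any set of generators from which one of its letters is missing. Magnus proved it for groups in 1930 \cite{Magnus30}, and two years later he used it to solve the word problem for one-relator groups \cite{Magnus32}. In 1962, Shirshov established both theorems for Lie algebras over a field \cite{Shirshov}. For groups, the theory has since been extended from free groups to many free products. In this paper, we carry out this extension for Lie algebras, and we find that no hypothesis on the factors is needed.

Let $A$ and $B$ be Lie algebras and let $P=A*B$ be their free product (also called their free sum). For $s\in P$, we write $(s)$ for the ideal generated by $s$. If $s\notin A\cup B$, we call $P/(s)$ a \emph{one-relator product} of $A$ and $B$. The basic question is whether the factors embed in it.

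For groups, the answer depends on the factors. The product of the two generators of $C_2*C_3$ normally generates the whole group. On the other hand, the factors do embed if they are locally indicable, by a theorem of Brodskii \cite{Brodskii}, Howie \cite{Howie81} and Short \cite{Short}, or if they are left-orderable, by a theorem of Chen and Lodha \cite{ChenLodha}. As far as we know, the torsion-free case is still open. For Lie algebras, Shirshov's theorem covers free factors, and Bokut' \cite{Bokut62} treated the case where $A$ is arbitrary and $B$ is one-dimensional. Krasnikov \cite{Krasnikov} has proved freedom theorems for free sums relative to polynilpotent series. We know of no earlier result for two arbitrary factors. The difficulty is that $A$ and $B$ may be simple, and then any quotient in which they survive has to contain them whole.

\begin{Def}\label{def:length}
For $n\geq 0$, let $P_n$ be the span of the Lie monomials with at most $n$ entries, each taken from $A\cup B$. Thus $P_0=0$ and $P_1=A\oplus B$. The \emph{length} $|w|$ of $w\in P$ is the least $n$ such that $w\in P_n$.
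\end{Def}

Our main result is the theorem below. Effective Lie algebras are defined in Section \ref{sec:eff}; they are the computable Lie algebras in which linear dependence is decidable.

\begin{ThmA}
Let $A$ and $B$ be Lie algebras over a field $F$ and let $s\in A*B$ with $s\notin A\cup B$. Put $I=(s)$ and $Q=(A*B)/I$. Then the following hold.
\begin{enumerate}
\item[(i)] (Freiheitssatz) The natural maps $A\to Q$ and $B\to Q$ are injective.
\item[(ii)] (Spelling theorem) If $w\in I$ is not a scalar multiple of $s$, then $|w|>|s|$.
\item[(iii)] (Identity theorem) The $U(Q)$-module $I/[I,I]$ is free, with the class of $s$ as a basis.
\item[(iv)] (Word and membership problems) If $A$ and $B$ are effective, then so is $Q$; in particular, $Q$ has solvable word problem. Moreover, membership of $A$ and of $B$ is decidable in $Q$.
\end{enumerate}
\end{ThmA}

For locally indicable groups, the counterpart of (iii) is due to Howie \cite{Howie84}, and the word problem was solved, under an effectiveness hypothesis, by Duncan and Howie \cite{DuncanHowie}. The next corollary collects three consequences of Theorem A. The first is Shirshov's Freiheitssatz when all the factors are one-dimensional. The other two correspond to theorems of Edjvet \cite{Edjvet} and Howie \cite{Howie84} on groups.

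\begin{Cor}\label{cor:main}
All Lie algebras below are over a field.
\begin{enumerate}
\item[(i)] Let $P$ be the free product of a family of Lie algebras, and let $P'$ be the free product of a subfamily. If $s\in P$ and $s\notin P'$, then $P'$ embeds in $P/(s)$.
\item[(ii)] In the setting of Theorem A, every element that generates $I$ as an ideal is a scalar multiple of $s$.
\item[(iii)] In the setting of Theorem A, $H^n(Q;W)\cong H^n(A;W)\oplus H^n(B;W)$ for every $Q$-module $W$ and every $n\geq 3$.
\end{enumerate}
\end{Cor}

Our method also applies to Lie rings, that is, Lie algebras over $\Z$. Here Shirshov's algorithm breaks down, because it divides by the leading coefficient of the relator. Labute \cite{Labute} determined the additive structure of one-relator Lie rings with a homogeneous relator. In Theorem B, the relator is arbitrary. The \emph{content} of a non-zero element of a free module over a principal ideal domain is the greatest common divisor of its coordinates.

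\begin{ThmB}
Let $k$ be a principal ideal domain.
\begin{enumerate}
\item[(i)] Let $A$ and $B$ be torsion-free Lie algebras over $k$ and let $s\in A*B$ with $s\notin A\cup B$. Suppose that, for every prime $p$ of $k$, the image of $s$ in $(A/pA)*(B/pB)$ lies in neither factor. Then $(A*B)/(s)$ is torsion-free, and $A$ and $B$ embed in it.
\item[(ii)] Let $L$ be a free Lie algebra over $k$ and let $s=cs_0$ be a non-zero element of $L$ with content $c$. Then the torsion submodule of $L/(s)$ is $(s_0)/c(s_0)$.
\item[(iii)] The word problem is solvable in every finitely generated one-relator Lie ring.
\end{enumerate}
\end{ThmB}

Examples in Section \ref{sec:ThmAB} show that the condition on primes in (i) cannot be dropped, and that (iii) becomes false if $\Z$ is replaced by a suitable finite ring.

Both theorems rest on Theorem C below, which replaces the factors by abelian ones. Let $A^0$ be the vector space $A$ with the zero bracket, and define $B^0$ in the same way. We grade $P^0=A^0*B^0$ by placing $A^0$ and $B^0$ in degree one, and we write $P^0_n$ for its component of degree $n$. Aspherical elements are defined in Section \ref{sec:asph}.

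\begin{ThmC}
Let $A$ and $B$ be Lie algebras over a field $F$ and let $P=A*B$. Then there is an isomorphism of graded Lie algebras $P^0\cong\bigoplus_{n\geq1}P_n/P_{n-1}$ that is the identity in degree one. Let $s\in P$ with $s\notin A\cup B$, and let $s^0$ be its class in $P^0_{|s|}$. Then the following hold.
\begin{enumerate}
\item[(i)] For every $n$, the image of $(s)\cap P_n$ in $P^0_n$ is $(s^0)\cap P^0_n$.
\item[(ii)] The element $s$ is aspherical.
\end{enumerate}
\end{ThmC}

For the homogeneous relator $s^0$, the Freiheitssatz is evident from the grading. We deduce from it that $s^0$ is aspherical, and asphericity allows us to lift back to $P$. The idea of controlling an ideal through a well-behaved leading form is due to Labute \cite{Labute}, who used lowest-order terms to study pro-$p$ groups. It was developed in the theory of strongly free, or inert, sets by Anick \cite{Anick} and by Halperin and Lemaire \cite{HalperinLemaire}.

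\begin{Not}
We write $U(L)$ for the enveloping algebra of a Lie algebra $L$, and $U^+(L)$ for its augmentation ideal. An ideal of $L$ is a right $L$-module under $h\cdot\ell=[h,\ell]$. Homology of Lie algebras has trivial coefficients.
\end{Not}

The paper is arranged in the following way. Section \ref{sec:asph} contains a criterion for asphericity and a lifting lemma. We prove Theorem C in Section \ref{sec:ThmC} and describe our algorithm in Section \ref{sec:eff}. Theorems A and B and Corollary \ref{cor:main} are proved in Section \ref{sec:ThmAB}.

\section{Aspherical relators}\label{sec:asph}

We use the Poincar\'e--Birkhoff--Witt theorem in two forms.

Over a field, $U(L)$ has no zero divisors, and it is free as a left and as a right module over the enveloping algebra of any subalgebra of $L$.

Over a principal ideal domain, the natural map from the symmetric algebra of $L$ to $\gr U(L)$ is an isomorphism for every Lie algebra $L$ (Lazard \cite{Lazard}; see also \cite{Higgins}). So $L$ embeds in $U(L)$. Over such a ring, torsion-free modules are the same as flat modules, and symmetric powers of flat modules are flat. Hence $U(L)$ is torsion-free if $L$ is.

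Over any commutative ring $k$, the algebra $R=U(A*B)$ is the coproduct of the augmented algebras $U(A)$ and $U(B)$. As a module, it is the direct sum of $k$ and of all the tensor products
\begin{equation}\label{eq:coprod}
U^+(A)\otimes U^+(B)\otimes U^+(A)\otimes\cdots,\qquad U^+(B)\otimes U^+(A)\otimes U^+(B)\otimes\cdots
\end{equation}
with finitely many factors, at least one. Sorting these by their first factor gives an isomorphism of right $R$-modules
\begin{equation}\label{eq:aug}
R^+\cong \bigl(U^+(A)\otimes_{U(A)}R\bigr)\oplus\bigl(U^+(B)\otimes_{U(B)}R\bigr),
\end{equation}
where $R^+=U^+(A*B)$. We also use freely the fact that free products commute with change of the ring of scalars.

\begin{Lem}\label{lem:tf}
Over a principal ideal domain, the free product of two torsion-free Lie algebras is torsion-free.
\end{Lem}

\begin{proof}
The modules $U^+(A)$ and $U^+(B)$ are flat, and hence so are the modules \eqref{eq:coprod}. Therefore $U(A*B)$ is torsion-free, and it contains $A*B$.
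\end{proof}

\begin{Def}\label{def:asph}
Let $P$ be a Lie algebra over a commutative ring $k$ and let $s\in P$. Form the free product $\widehat P=P*k\sigma$ with a new generator $\sigma$, and let $N$ and $M$ be the ideals of $\widehat P$ generated by $\sigma$ and by $\sigma-s$, respectively. We say that $s$ is \emph{aspherical} if $M\cap N=[M,N]$.
\end{Def}

We keep this notation throughout, and we put $I=(s)$ and $Q=P/I$. Let $\partial\colon\widehat P\to P$ be the retraction with $\partial\sigma=s$. Then
$$\ker\partial=M,\qquad \partial N=I,\qquad \widehat P/N\cong P,\qquad \widehat P/(M+N)\cong Q.$$
The algebra $C=N/[M,N]$ is the free crossed module on the relator, in the sense of J.~H.~C.~Whitehead (see \cite{KasselLoday} for crossed modules of Lie algebras). The map $\partial$ induces an exact sequence
\begin{equation}\label{eq:central}
0\to Z\to C\to I\to 0,\qquad Z=(M\cap N)/[M,N],
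\end{equation}
in which $Z$ is central. Thus $s$ is aspherical precisely when $Z=0$.

\begin{Lem}\label{lem:free}
The $U(Q)$-module $C/[C,C]$ is free, with the class of $\sigma$ as a basis.
\end{Lem}

\begin{proof}
We have $C/[C,C]=N/[M+N,N]$. This is a module over $\widehat P/(M+N)\cong Q$, and it is generated by $\sigma$. Regard the right regular module $U(Q)$ as an abelian Lie algebra, and map $\widehat P$ to the semidirect product $U(Q)\rtimes Q$ by sending $\sigma$ to $1\in U(Q)$ and $P$ onto $Q$. The ideal $M+N$ is mapped into the abelian ideal $U(Q)$. We obtain a module homomorphism $C/[C,C]\to U(Q)$ that sends $\sigma$ to $1$, and the lemma follows.
\end{proof}

The next lemma will be applied twice: to a deformation parameter in Section \ref{sec:ThmC}, and to a prime of the ground ring in Section \ref{sec:ThmAB}.

\begin{Lem}\label{lem:lift}
Let $P$ be a torsion-free Lie algebra over an integral domain $k$, let $s\in P$ and let $0\neq p\in k$. Suppose that the image of $s$ in the $(k/pk)$-algebra $P/pP$ is aspherical. Then
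\begin{enumerate}
\item[(i)] multiplication by $p$ is injective on $P/(s)$;
\item[(ii)] $M\cap N=[M,N]+p(M\cap N)$.
\end{enumerate}
\end{Lem}

\begin{proof}
We use bars for images in $\widehat P/p\widehat P=(P/pP)*(k/pk)\sigma$. The ideals $\overline M$ and $\overline N$ are those attached to $\bar s$ by Definition \ref{def:asph}.

Let $a\in N$ and suppose that $\partial a=pw$ for some $w\in P$. Then $\bar a$ lies in $\overline M\cap\overline N=[\overline M,\overline N]$. Hence $a=b+pa'$ with $b\in[M,N]$ and $a'\in\widehat P$. Now $pa'\in N$ and $\widehat P/N\cong P$ is torsion-free, so $a'\in N$. Applying $\partial$ gives $pw=p\,\partial a'$, and therefore $w=\partial a'$.

If $pw\in(s)$, then there is such an element $a$, and we conclude that $w\in\partial N=(s)$. This proves (i). If $a\in M\cap N$, then we may take $w=0$, and so $a'\in M\cap N$. This proves (ii).
\end{proof}

We now work over a field and show that asphericity follows from the Freiheitssatz.

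\begin{Lem}\label{lem:MV}
Let $P=A*B$ be a free product of Lie algebras over a field $F$, and let $I$ be an ideal with $I\cap A=I\cap B=0$. Put $Q=P/I$ and $V=U(Q)$. Then $H_2(I)=0$, and there is an exact sequence of right $V$-modules
\begin{equation}\label{eq:relmod}
0\to I/[I,I]\to \bigl(U^+(A)\otimes_{U(A)}V\bigr)\oplus\bigl(U^+(B)\otimes_{U(B)}V\bigr)\to U^+(Q)\to 0.
\end{equation}
Moreover, $I/[I,I]$ embeds in $V\oplus V$.
\end{Lem}

\begin{proof}
Let $R=U(P)$ and let $\fa=RI=IR$, so that $V=R/\fa$. Since $R$ is a free right $U(I)$-module, we have isomorphisms of left $R$-modules
$$V\cong R\otimes_{U(I)}F,\qquad \fa\cong R\otimes_{U(I)}U^+(I).$$
By the first of these and Shapiro's lemma, $H_2(I)\cong\Tor_2^R(F,V)\cong\Tor_1^R(R^+,V)$. As $R$ is free over $U(A)$ and over $U(B)$, formula \eqref{eq:aug} gives
$$H_2(I)\cong\Tor_1^{U(A)}(U^+(A),V)\oplus\Tor_1^{U(B)}(U^+(B),V).$$
By hypothesis $A$ and $B$ embed in $Q$, so $V$ is free over $U(A)$ and over $U(B)$. Hence $H_2(I)=0$.

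By the second isomorphism,
$$\fa/R^+\fa\cong F\otimes_R\fa\cong U^+(I)/U^+(I)^2\cong I/[I,I],$$
and this identification is induced by the inclusion $I\subset\fa$. It respects the right module structures, because $[h,\ell]\equiv h\ell \pmod{R^+\fa}$ for $h\in I$ and $\ell\in P$. The exact sequence
$$0\to\fa/R^+\fa\to R^+\otimes_RV\to R^+/\fa\to 0$$
together with \eqref{eq:aug} now gives \eqref{eq:relmod}. Finally, since $V$ is free over $U(A)$ and over $U(B)$, each summand of the middle term of \eqref{eq:relmod} embeds in $V$.
\end{proof}

\begin{Prop}\label{prop:criterion}
Let $P=A*B$ be a free product of Lie algebras over a field, let $s\in P$ and put $I=(s)$. If $I\cap A=I\cap B=0$ and $I\neq[I,I]$, then $s$ is aspherical.
\end{Prop}

\begin{proof}
Let $V=U(P/I)$. The $V$-module $I/[I,I]$ is non-zero and is generated by the class of $s$. By Lemma \ref{lem:MV} it embeds in $V\oplus V$. As $V$ has no zero divisors, the class of $s$ has zero annihilator. The module $C/[C,C]$ is generated by $\sigma$, and $\partial\sigma=s$. It follows that the map $C/[C,C]\to I/[I,I]$ is injective.

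The five-term homology sequence of the central extension \eqref{eq:central} (see \cite[Chapter VII]{HiltonStammbach}) contains the exact sequence
$$H_2(I)\to Z\to C/[C,C]\to I/[I,I].$$
The first term vanishes by Lemma \ref{lem:MV} and the last map is injective. Hence $Z=0$.
\end{proof}

\section{Proof of Theorem C}\label{sec:ThmC}

We place $P$ and $P^0$ in a one-parameter family by the Rees construction. Let $k=F[t]$. Let $\wt A$ be the $k$-module $k\otimes_FA$, with the $k$-bilinear bracket given by
$$[1\otimes a,1\otimes a']=t\otimes[a,a']\qquad(a,a'\in A).$$
This is a torsion-free Lie algebra over $k$. It is graded if both $t$ and $1\otimes A$ are given degree one. Define $\wt B$ in the same way and put $\wt P=\wt A*\wt B$, the free product over $k$. Then $\wt P=\bigoplus_{n\geq1}\wt P_n$ is graded, and it is torsion-free by Lemma \ref{lem:tf}. Specialising $t$ gives
$$\wt P/t\wt P=P^0,\qquad \wt P/(t-1)\wt P=P.$$
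Let $\theta\colon\wt P\to P$ be the second quotient map.

\begin{Lem}\label{lem:rees}
For every $n$, the map $\theta$ restricts to a linear isomorphism $\wt P_n\to P_n$. Under these isomorphisms, multiplication by $t$ corresponds to the inclusion $P_{n-1}\subset P_n$.
\end{Lem}

\begin{proof}
The space $\wt P_n$ is spanned over $F$ by the elements $t^{n-m}u$, where $m\leq n$ and $u$ is a Lie monomial with $m$ entries from $A\cup B$. Hence $\theta(\wt P_n)=P_n$.

Let $0\neq g\in\wt P$, and let $g_i$ and $g_j$ be its non-zero homogeneous components of least and greatest degree. Then $(t-1)g$ has the non-zero components $-g_i$ and $tg_j$, in degrees $i<j+1$. So $\ker\theta$ contains no non-zero homogeneous element. The last assertion holds because $\theta(tg)=\theta(g)$.
\end{proof}

\begin{ThmC}
Let $A$ and $B$ be Lie algebras over a field $F$ and let $P=A*B$. Then there is an isomorphism of graded Lie algebras $P^0\cong\bigoplus_{n\geq1}P_n/P_{n-1}$ that is the identity in degree one. Let $s\in P$ with $s\notin A\cup B$, and let $s^0$ be its class in $P^0_{|s|}$. Then the following hold.
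\begin{enumerate}
\item[(i)] For every $n$, the image of $(s)\cap P_n$ in $P^0_n$ is $(s^0)\cap P^0_n$.
\item[(ii)] The element $s$ is aspherical.
\end{enumerate}
\end{ThmC}

\begin{proof}
By Lemma \ref{lem:rees}, $P^0_n=\wt P_n/t\wt P_{n-1}\cong P_n/P_{n-1}$. These isomorphisms respect brackets because $\theta$ does. This proves the first assertion.

Let $d=|s|$ and let $\tilde s\in\wt P_d$ be the element with $\theta(\tilde s)=s$. Its image in $P^0$ is $s^0$, which is non-zero. Write $I$, $\wt I$ and $I^0$ for the ideals generated by $s$, $\tilde s$ and $s^0$ in $P$, $\wt P$ and $P^0$, respectively. The ideals $\wt I$ and $I^0$ are graded, and $\wt I$ maps onto both $I$ and $I^0$.

\textbf{Step 1:} \emph{$s^0$ is aspherical in $P^0$.}
The ideal $I^0$ has no components of degree less than $d$, and its component of degree $d$ is $Fs^0$. The factors $A^0$ and $B^0$ lie in degree one. If $d\geq2$, they therefore meet $I^0$ trivially. If $d=1$, then $s^0=a+b$ with $0\neq a\in A$ and $0\neq b\in B$, since $s\notin A\cup B$. So again $I^0\cap A^0=I^0\cap B^0=0$. Moreover, $[I^0,I^0]$ has no components of degree less than $2d$, and so it does not contain $s^0$. Proposition \ref{prop:criterion} now shows that $s^0$ is aspherical.

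Consequently, Lemma \ref{lem:lift} applies to $\tilde s\in\wt P$ with $p=t$.

\textbf{Step 2:} \emph{proof of} (i).
By Lemma \ref{lem:rees}, it is enough to show that $\theta(\wt I\cap\wt P_n)=I\cap P_n$. One inclusion is clear. For the other, let $w\in I\cap P_n$ and let $\tilde w\in\wt P_n$ be the element with $\theta(\tilde w)=w$. Choose $y\in\wt I$ with $\theta(y)=w$. After multiplying the homogeneous components of $y$ by suitable powers of $t$, we may assume that $y$ is homogeneous of degree $n+j$ for some $j\geq0$. Then $y=t^j\tilde w$ by Lemma \ref{lem:rees}. By Lemma \ref{lem:lift}(i), multiplication by $t$ is injective on $\wt P/\wt I$. Hence $\tilde w\in\wt I$, as required.

\textbf{Step 3:} \emph{proof of} (ii).
Grade $\wt P*k\sigma$ by giving $\sigma$ degree $d$. Let $\wt M$, $\wt N$ and $\tilde\partial$ be the ideals and the retraction attached to $\tilde s$. Both ideals are graded and $\tilde\partial$ preserves degrees. By Lemma \ref{lem:lift}(ii),
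$$\wt M\cap\wt N=[\wt M,\wt N]+t(\wt M\cap\wt N).$$
All degrees are positive, so induction on the degree gives $\wt M\cap\wt N=[\wt M,\wt N]$.

Extend $\theta$ to a surjection $\wt P*k\sigma\to P*F\sigma$ by fixing $\sigma$. It maps $\wt M$ onto $M$ and $\wt N$ onto $N$, and $\theta\tilde\partial=\partial\theta$. Let $a\in M\cap N$. As in Step 2, there is a homogeneous $\tilde a\in\wt N$ with $\theta(\tilde a)=a$. The element $\tilde\partial\tilde a\in\wt P$ is homogeneous and $\theta(\tilde\partial\tilde a)=\partial a=0$. By Lemma \ref{lem:rees}, $\tilde\partial\tilde a=0$. Thus $\tilde a\in\wt M\cap\wt N=[\wt M,\wt N]$, and so $a\in[M,N]$.
\end{proof}

\section{Effective Lie algebras}\label{sec:eff}

\begin{Def}\label{def:eff}
A Lie algebra over a computable field is \emph{effective} if
\begin{enumerate}
\item its elements are coded by natural numbers, possibly with repetitions, in such a way that addition, scalar multiplication and the bracket are computable, and
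\item there is an algorithm that decides whether a finite family of elements is linearly dependent.
\end{enumerate}
\end{Def}

Applied to a single element, condition (2) solves the word problem. It also lets us find a basis for the span of a finite family, and then we can find the coordinates of each member by searching.

\subsection*{Examples}
Finite-dimensional Lie algebras and free Lie algebras of countable rank over a computable field are effective. So is any Lie algebra with a computable basis and a computable multiplication table.

\medskip

Let $A$ and $B$ be effective. We represent elements of $P=A*B$ by \emph{expressions}, that is, by formal linear combinations of Lie monomials with entries in $A\cup B$. An expression has \emph{size} at most $n$ if each of its monomials has at most $n$ entries. It then represents an element of $P_n$, and we can read off its class in $P^0_n$ by discarding the monomials with fewer than $n$ entries.

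\begin{Lem}\label{lem:graded}
Let $A$ and $B$ be effective. Given a homogeneous element $u\in P^0$, possibly zero, and elements $v_1,\dots,v_m\in P^0_n$, we can compute a basis of the space of all $\alpha\in F^m$ such that $\sum\alpha_iv_i\in(u)$.
\end{Lem}

\begin{proof}
Let $A_1\subset A$ and $B_1\subset B$ be the subspaces spanned by the entries that occur in $u,v_1,\dots,v_m$. Compute bases of $A_1$ and $B_1$. Linear projections onto these subspaces induce a retraction of $P^0$ onto $A_1^0*B_1^0$, and this retraction fixes $u$ and each $v_i$. We may therefore work in $(A_1^0*B_1^0)/(u)$. This algebra has an explicit finite presentation with homogeneous relations. Its component of degree $n$ is the quotient of a finite-dimensional component of a free Lie algebra by the span of an explicit finite set. The problem is now one of linear algebra.
\end{proof}

\begin{Prop}\label{prop:algorithm}
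Let $A$ and $B$ be effective, let $s\in P$ with $s\notin A\cup B$, and put $I=(s)$. Let $W$ be one of $0$, $A$ and $B$. There is an algorithm which, given $w_1,\dots,w_m\in P$, computes a basis of
$$S=\Bigl\{\alpha\in F^m:\ \textstyle\sum\alpha_iw_i\in W+I\Bigr\}.$$
\end{Prop}

\begin{proof}
The algebras $P$ and $P/I$ are recursively presented on the generating set $A\cup B$. So we can enumerate the pairs of expressions that are equal in $P$, and also those that are equal modulo $I$.

We first compute $|s|$ and $s^0$. Suppose that $s$ is given by an expression of size at most $n$. By Lemma \ref{lem:graded} with $u=0$, we can decide whether its class in $P^0_n$ vanishes. If it does, we search for an expression for $s$ of size at most $n-1$, and repeat. Otherwise $|s|=n$, and that class is $s^0$.

Now suppose that the $w_i$ are given by expressions of size at most $n$, where $n\geq1$. We proceed by recursion on $n$.

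Let $n=1$. Since $W\subset P_1$, we have $(W+I)\cap P_1=W+(I\cap P_1)$. By Theorem C(i), the space $I\cap P_1$ is $Fs$ if $|s|=1$ and is zero otherwise. Hence $S$ can be found by linear algebra in $A\oplus B$.

Let $n\geq2$, and let $v_i$ be the class of $w_i$ in $P^0_n$. Since $W\subset P_{n-1}$, Theorem C(i) shows that $S$ is contained in
$$S'=\Bigl\{\alpha\in F^m:\ \textstyle\sum\alpha_iv_i\in(s^0)\Bigr\}.$$
Compute a basis $\beta^1,\dots,\beta^l$ of $S'$ by Lemma \ref{lem:graded}. By Theorem C(i) again, each element $\sum_i\beta^j_iw_i$ lies in $I+P_{n-1}$. So a search will find an expression $w'_j$ of size at most $n-1$ that is equal to it modulo $I$. Then $\sum_j\gamma_j\beta^j\in S$ if and only if $\sum_j\gamma_jw'_j\in W+I$. The space of all such $\gamma$ is computed by the recursion.
\end{proof}

\section{Proof of Theorems A and B}\label{sec:ThmAB}

\begin{ThmA}
Let $A$ and $B$ be Lie algebras over a field $F$ and let $s\in A*B$ with $s\notin A\cup B$. Put $I=(s)$ and $Q=(A*B)/I$. Then the following hold.
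\begin{enumerate}
\item[(i)] (Freiheitssatz) The natural maps $A\to Q$ and $B\to Q$ are injective.
\item[(ii)] (Spelling theorem) If $w\in I$ is not a scalar multiple of $s$, then $|w|>|s|$.
\item[(iii)] (Identity theorem) The $U(Q)$-module $I/[I,I]$ is free, with the class of $s$ as a basis.
\item[(iv)] (Word and membership problems) If $A$ and $B$ are effective, then so is $Q$; in particular, $Q$ has solvable word problem. Moreover, membership of $A$ and of $B$ is decidable in $Q$.
\end{enumerate}
\end{ThmA}

\begin{proof}
Let $d=|s|$. The ideal $(s^0)$ has no components of degree less than $d$, and its component of degree $d$ is $Fs^0$. By Theorem C(i), it follows that $I\cap P_{d-1}=0$ and $I\cap P_d=Fs$. This is (ii). Since $A\cup B\subset P_1\subset P_d$ and $s\notin A\cup B$, assertion (i) follows.

By Theorem C(ii), the map $C\to I$ in \eqref{eq:central} is an isomorphism, and it sends $\sigma$ to $s$. So (iii) follows from Lemma \ref{lem:free}. Finally, (iv) is Proposition \ref{prop:algorithm}: the case $W=0$ decides linear dependence in $Q$, and the cases $W=A$ and $W=B$ with $m=1$ decide membership.
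\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (i), write $P=P'*P''$, where $P''$ is the free product of the remaining factors. If $s\in P''$, then $P'$ is a retract of $P/(s)$. Otherwise Theorem A(i) applies.

For (ii), let $s'$ generate $I$. By Theorem A(i), $s'\notin A\cup B$. If $s$ and $s'$ were not proportional, then Theorem A(ii) would give both $|s'|>|s|$ and $|s|>|s'|$.

For (iii), put $V=U(Q)$. By Theorem A(i) we have the exact sequence \eqref{eq:relmod}, and by Theorem A(iii) its first term is free. So for $n\geq3$ the functor $\Ext_V^{n-1}(-,W)$ takes the same value on its other two terms. On the last term this value is $H^n(Q;W)$. On the middle term it is $H^n(A;W)\oplus H^n(B;W)$, because $V$ is free over $U(A)$ and over $U(B)$.
\end{proof}

\begin{ThmB}
Let $k$ be a principal ideal domain.
\begin{enumerate}
\item[(i)] Let $A$ and $B$ be torsion-free Lie algebras over $k$ and let $s\in A*B$ with $s\notin A\cup B$. Suppose that, for every prime $p$ of $k$, the image of $s$ in $(A/pA)*(B/pB)$ lies in neither factor. Then $(A*B)/(s)$ is torsion-free, and $A$ and $B$ embed in it.
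\item[(ii)] Let $L$ be a free Lie algebra over $k$ and let $s=cs_0$ be a non-zero element of $L$ with content $c$. Then the torsion submodule of $L/(s)$ is $(s_0)/c(s_0)$.
\item[(iii)] The word problem is solvable in every finitely generated one-relator Lie ring.
\end{enumerate}
\end{ThmB}

\begin{proof}
Let $K$ be the field of fractions of $k$.

For (i), the algebra $P=A*B$ is torsion-free by Lemma \ref{lem:tf}. By Theorem C(ii), the image of $s$ is aspherical modulo every prime $p$. So $P/(s)$ is torsion-free by Lemma \ref{lem:lift}(i). Let $\rho\colon P\to A$ be the retraction that kills $B$. If $es\in A$ for some non-zero $e\in k$, then $e(s-\rho(s))=0$, and so $s\in A$, a contradiction. The same holds for $B$. Thus $s$ lies in neither factor of $K\otimes P=(K\otimes A)*(K\otimes B)$. By Theorem A(i), $A$ and $B$ embed in $K\otimes(P/(s))$, and hence in $P/(s)$.

For (ii), the case where $L$ has rank one is clear, so let $L$ have a free generating set $X$ with at least two elements. Fix a prime $p$. The image $\bar s_0$ of $s_0$ in $L/pL$ is non-zero. If it involves at least two letters, let $x$ be one of them. Then $\bar s_0$ lies in neither factor of the splitting of $L/pL$ given by the partition $\{x\}\cup(X-\{x\})$. Otherwise $\bar s_0$ is a multiple of a letter $x$. We then replace $x$ by $x+y$ in the generating set, where $y$ is another letter, and we are back in the first case. So $\bar s_0$ is aspherical by Theorem C(ii). By Lemma \ref{lem:lift}(i), $L/(s_0)$ is torsion-free. Since $(s)=c(s_0)$, assertion (ii) follows.

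For (iii), let $k=\Z$. We may assume that $s\neq0$. By (ii), an element of $L$ lies in $(s_0)$ if and only if it lies in the ideal $\Q\otimes(s)$ of $\Q\otimes L$. Hence
$$(s)=cL\cap\bigl(\Q\otimes(s)\bigr).$$
Membership of $cL$ can be read off from the coordinates in a Hall basis. Membership of $\Q\otimes(s)$ is the word problem for a one-relator Lie algebra over $\Q$, which is solvable by Shirshov's theorem \cite{Shirshov}.
\end{proof}

\begin{Ex}
The condition on primes in Theorem B(i) cannot be dropped. Let $A=\Z a\oplus\Z a'$ and $B=\Z b$ be abelian Lie rings, and let $s=a-2b$. In $Q=(A*B)/(s)$ we have $2[b,a']=[a,a']=0$. However, $Q/2Q$ is the free Lie algebra on $a'$ and $b$ over $\mathbb F_2$, so $[b,a']\neq0$ in $Q$.
\end{Ex}

\begin{Ex}
Unlike in the homogeneous case, the additive group of a torsion-free one-relator Lie ring need not be free. Let $Q$ be the Lie ring with generators $x,y$ and relator $x-2[x,y]$. It is torsion-free by Theorem B(ii). It maps to the semidirect product $\Z[1/2]\rtimes\Z y$, in which $[v,y]=v/2$, by sending $x$ to $1$. So $x\neq0$ in $Q$. But $x=2[x,y]=4[[x,y],y]=\cdots$ is divisible by every power of $2$.
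\end{Ex}

\begin{Ex}
Theorem B(iii) does not extend to all commutative rings, not even to finite ones. Bokut' \cite{Bokut72} proved that over every field there is a finitely presented Lie algebra with unsolvable word problem. Let $L/(u_1,\dots,u_m)$ be such an algebra over $\mathbb F_2$, where $L$ is free. Let $k$ be the commutative $\mathbb F_2$-algebra with basis $1,t_1,\dots,t_m,z$, in which $t_i^2=z$ for all $i$ and all other products of non-identity basis elements are zero. Put $s=\sum t_iu_i\in k\otimes L$, and let $w\in L$.

If $w\in(u_1,\dots,u_m)$, then $zw\in(s)$, because $zu_i=t_is$. Conversely, $s$ vanishes in $k\otimes(L/(u_1,\dots,u_m))$, so $zw\in(s)$ implies that $w\in(u_1,\dots,u_m)$. Therefore the one-relator Lie algebra $(k\otimes L)/(s)$ has unsolvable word problem.
\end{Ex}

\end{document}
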